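\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rob}{\mathrm{R}}
\newcommand{\sR}{\sigma_{\mathrm{R}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Robust functional principal components beyond ellipticity:\\ The limits of projection pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust projection pursuit is known to estimate the principal components of a random function when the squared robust scale of its projections is a quadratic form. This holds for elliptical distributions. We determine how far it extends to processes with infinitely many independent symmetric Karhunen--Lo\`eve scores, without moment assumptions. For the median absolute deviation and the usual $M$-scales, the condition forces all but finitely many scores to be normal, and it forces the process to be Gaussian when the standardized scores have a common law. Non-Gaussian exceptions do occur. For common score laws and slowly decaying eigenvalues, we also give a necessary and sufficient condition for Fisher-consistency. With Student or Laplace scores, all but finitely many projection-pursuit directions are wrong, and the robust principal values are asymptotically no smaller than the classical ones. Every weakly continuous scale has this defect at some contaminated normal score distribution.
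\end{abstract}

\section{Introduction}\label{intro}

The first principal direction of a random element $X$ maximizes the variance of $\ip{\alpha}{X}$ over unit vectors $\alpha$. Li and Chen (1985) made this definition robust by putting a robust scale $\sR$ in the place of the standard deviation. In finite dimension, the influence functions and limit distributions of the resulting estimators are due to Croux and Ruiz-Gazen (2005) and Cui, He and Ng (2003). Bali, Boente, Tyler and Wang (2011) carried the method over to Hilbert spaces and proved that it converges, under weak conditions, to its population version. Bali and Boente (2015) computed the influence function in that setting. The method is now a standard first step in robust functional regression; see, for instance, Kalogridis and Van Aelst (2019).

Convergence to a population version leaves open whether that version is the object of interest. Bali et al.\ (2011) showed that it is, provided that
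\begin{equation}\label{quad}
\sR^2(\ip{\alpha}{X})=\ip{\alpha}{\Gamma_0\alpha}\qquad\text{for all }\alpha,
\end{equation}
for some operator $\Gamma_0$. This is their condition (S3). They verified it for elliptical distributions, and observed that it is hard to check for other laws. The other standard model for functional data has independent, not necessarily normal, Karhunen--Lo\`eve scores. An infinite-dimensional process can belong to both models only by being Gaussian. The purpose of this paper is to decide whether projection pursuit is valid in the second model.

The answer is largely negative. We first note that (\ref{quad}) is exactly what is needed for Fisher-consistency to survive linear transformations of the data. Our main result is that (\ref{quad}), for a single $M$-scale, forces all but finitely many of the scores to be normal. For the median absolute deviation (\textsc{mad}) it contains the following statement. If $Z_1,Z_2,\ldots$ are independent copies of a nondegenerate symmetric variable, and the median of $|\sum a_jZ_j|$ depends only on $\sum a_j^2$, then $Z_1$ is normal. When the scores need not have a common law, the words ``all but finitely many'' cannot be dropped, and we construct non-elliptical processes that satisfy (\ref{quad}). We then turn to the untransformed process, and characterize the score distributions for which all the directions are correct. Heavy-tailed normal mixtures are never among them.

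The main result belongs to the family of characterizations of the normal law by linear forms, which goes back to P\'olya (1923) and Linnik (1953); see Kagan, Linnik and Rao (1973), and Ejsmont (2016) for a more recent example. Those theorems assume that the whole distribution of a linear form is invariant. Here only one number attached to it is. We borrow from Linnik's work the idea of combining a Mellin transform with a positivity argument, so that non-Gaussian solutions correspond to real zeros of an analytic function. In robust statistics, Huber (1985) pointed out the role of sub- and superadditive scales in projection pursuit. Nordhausen and Tyler (2015) showed that robust scatter matrices lack several properties that the covariance matrix has under independence. To our knowledge, condition (\ref{quad}) has not been characterized before for independent scores.

Section \ref{prelim} fixes notation and Section \ref{models} describes the models. Condition (\ref{quad}) is studied in Section \ref{linear}, and Fisher-consistency for a given spectrum in Section \ref{spectrum}. Section \ref{forms} states the results on linear forms that drive the proofs. Section \ref{concl} has some closing comments, including what is left unresolved. Proofs are collected in the Appendix.

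\section{Preliminaries}\label{prelim}

\subsection{Robust functional principal components}

Let $X$ be a random element of a separable, infinite-dimensional Hilbert space $\cH$. A scale functional assigns to the law of a real variable $Y$ a number $\sR(Y)\in[0,\infty)$ such that $\sR(aY+b)=|a|\sR(Y)$. We write $\sigma(\alpha)=\sR(\ip{\alpha}{X})$. By a sequence of robust principal directions we mean any orthonormal sequence such that
\begin{equation}\label{pp}
\sigma(\phi_{\rob,m})=\max\bigl\{\sigma(\alpha):\|\alpha\|=1,\ \ip{\alpha}{\phi_{\rob,j}}=0,\ 1\le j<m\bigr\},\qquad m\ge1 .
\end{equation}
The robust principal values are $\lambda_{\rob,m}=\sigma^2(\phi_{\rob,m})$. Two assumptions of Bali et al.\ (2011) will be examined, and we keep their labels.
\begin{itemize}
\item[(S0)] For a given $q$, the directions $\phi_{\rob,1},\ldots,\phi_{\rob,q}$ are unique up to sign.
\item[(S3)] Equation (\ref{quad}) holds for a compact, self-adjoint, positive semidefinite $\Gamma_0$.
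\end{itemize}
The first underlies their consistency theorems, and the second their Fisher-consistency lemma.

\subsection{Scale functionals}\label{scales}

Throughout, $G$ is a standard normal variable, independent of everything else, with density $\varphi$ and distribution function $\Phi$. The $M$-scale with score $\chi$ and level $\delta$ of a variable $Y$ that is symmetric about zero is
\begin{equation}\label{Mscale}
\sR(Y)=\inf\{s>0:\E\chi(Y/s)\le\delta\}.
\end{equation}
For a symmetric law, every affine equivariant location functional returns the center of symmetry, so the method of centering plays no role. We assume the following.
\begin{itemize}
\item[(C0)] The function $\chi$ is even, and is nondecreasing and left-continuous on $(0,\infty)$. Moreover $\chi(0)=\chi(0+)=0$, and $\chi(y)=1$ for $|y|>c$. The level satisfies $0<\delta<1$ and $\E\chi(G)=\delta$.
\end{itemize}
The last equation only says that $\sR(G)=1$, which can be arranged by rescaling $\chi$. Put
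\[
K(t)=\int\{1-\chi(y)\}\cos(ty)\,dy .
\]
Some results need one more condition.
\begin{itemize}
\item[(C1)] For some $A\neq0$, $\nu>0$, $\omega>0$ and $\theta$, we have $K(t)=At^{-\nu}\{\cos(\omega t+\theta)+o(1)\}$ as $t\to\infty$.
\end{itemize}
Both conditions hold for the family
\begin{equation}\label{family}
\chi_\beta(y)=1-(1-y^2/c^2)^\beta\,1_{\{|y|\le c\}},\qquad\beta\ge0 .
\end{equation}
Indeed, by Poisson's integral for the Bessel function, $K(t)$ is then a multiple of $t^{-\beta-1/2}J_{\beta+1/2}(ct)$, so that (C1) holds with $\nu=\beta+1$ and $\omega=c$. The case $\beta=0$, $\delta=1/2$ is the \textsc{mad}, $\beta=1$ is the truncated square, and $\beta=3$ is the biweight used by Bali et al.\ (2011).

\begin{lemma}\label{basic}
Assume \textup{(C0)}, and let $Y,Y_1,Y_2,\ldots$ be symmetric about zero.
\begin{itemize}
\item[(a)] If $\sR(Y)<s$, then $\Prob(|Y|\le cs)\ge1-\delta$.
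\item[(b)] If $Y_n\to Y$ in law, then $\sR(Y)\le\liminf\sR(Y_n)$.
\item[(c)] If $Y$ has an everywhere positive density, then $\sR(Y)$ is the only root of $\E\chi(Y/s)=\delta$, and $\sR(Y_n)\to\sR(Y)$ whenever $Y_n\to Y$ in law.
\end{itemize}
\end{lemma}

\section{The models}\label{models}

Let $\phi_1,\phi_2,\ldots$ be an infinite orthonormal sequence, and let
\begin{equation}\label{KL}
X=\mu+\sum_{j\ge1}\xi_j\phi_j,\qquad\sum_j\xi_j^2<\infty\quad\text{a.s.}
\end{equation}
We use three nested assumptions.
\begin{itemize}
\item[(M1)] The scores $\xi_j$ are independent and symmetric about zero.
\item[(M2)] In addition, $\xi_j=s_jZ_j$, where the $Z_j$ are copies of a nondegenerate variable $Z$ and $s_1\ge s_2\ge\cdots>0$.
\item[(M3)] In addition, the sequence $s_j$ is strictly decreasing and $s_{j+1}/s_j\to1$.
\end{itemize}
No moments are required. Under (M2), we write $v=\E Z^2\in(0,\infty]$ and $\Gamma=\sum_js_j^2\,\phi_j\otimes\phi_j$. If $v<\infty$, the covariance operator is $v\Gamma$, with eigenvalues $vs_j^2$. In all cases the $\phi_j$ are the directions to be estimated. Assumption (M3) covers polynomially decaying eigenvalues.

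\section{Fisher-consistency under linear maps}\label{linear}

Curves are often smoothed, reweighted or reduced to a few linear summaries before they are analyzed. If $X$ has scatter operator $\Gamma$, the transformed element $BX$ has scatter operator $B\Gamma B^*$, and a method that is valid for $X$ should remain valid for $BX$. For projection pursuit this requirement is the same as (S3).

\begin{proposition}\label{equiv}
Let $\sR$ be any scale functional. Let $\Gamma$ be a compact, self-adjoint, positive semidefinite operator of rank at least three, such that $\ip{\alpha}{X}$ is constant whenever $\ip{\alpha}{\Gamma\alpha}=0$. The following are equivalent.
\begin{itemize}
\item[(a)] For every finite-rank operator $B$ such that $B\Gamma B^*$ has a simple largest eigenvalue, the first robust direction of $BX$ is unique up to sign and is the corresponding eigenfunction.
\item[(b)] Condition \textup{(S3)} holds with $\Gamma_0=\kappa\Gamma$, for some $\kappa>0$.
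\end{itemize}
\end{proposition}

The next theorem is the main result of the paper. A constant is counted as a normal variable.

\begin{theorem}\label{main}
Let $\sR$ be an $M$-scale satisfying \textup{(C0)}, and assume that \textup{(S3)} holds.
\begin{itemize}
\item[(a)] Under \textup{(M1)} and \textup{(C1)}, if $\Gamma_0$ has infinite rank, then all but finitely many of the scores $\xi_j$ are normal.
\item[(b)] Under \textup{(M2)}, the process $X$ is Gaussian.
\end{itemize}
\end{theorem}

Under (M2), then, the first robust direction is Fisher-consistent for all finite-rank linear images of $X$ if and only if $X$ is Gaussian. Part (a) cannot be improved to say that every score is normal.

\begin{theorem}\label{example}
Assume \textup{(C0)} and \textup{(C1)}. There is a symmetric non-normal variable $Z_1$ of variance one with the following property. If $Z_2,Z_3,\ldots$ are standard normal, all the $Z_j$ are independent, $s_j>0$ and $\sum s_j^2<\infty$, then $X=\sum_js_jZ_j\phi_j$ satisfies \textup{(S3)}, with $\Gamma_0$ equal to its covariance operator. This process is not elliptical.
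\end{theorem}

Theorem \ref{main} extends at once in two directions. The first removes symmetry for scales based on pairwise differences. The second allows a common random factor, and so concerns a family that contains non-Gaussian elliptical laws.

\begin{corollary}\label{ext}
Let $\sR$ be an $M$-scale satisfying \textup{(C0)}.
\begin{itemize}
\item[(a)] Replace $\sR(Y)$ by $\sR(Y-Y')$, where $Y'$ is an independent copy of $Y$. Then Theorem \ref{main} holds without the assumption that the scores are symmetric.
\item[(b)] Let $X=\mu+R\sum_js_jZ_j\phi_j$, where the series is as in \textup{(M2)}, and $R\ge r_0>0$ is independent of it. Then \textup{(S3)} holds if and only if $Z$ is normal, in which case $X$ is elliptical.
\end{itemize}
\end{corollary}

Taking $\beta=0$ and $\delta=3/4$ in (a) gives the population version of the scale $Q_n$ of Rousseeuw and Croux (1993).

\begin{remark}
The proofs turn on the function
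\begin{equation}\label{Lambda}
\Lambda(z)=\frac1{2\pi}\int K(t)\,|t|^z e^{-t^2/2}\,dt,\qquad z\ge0 .
\end{equation}
Its zeros are the perturbations of the normal characteristic function, of the form $|t|^ze^{-t^2/2}$, that the scale cannot see. Each non-normal score carries an exponent $p_j$. Condition (S3) forces $\Lambda$ to vanish at every finite sum of these exponents. Since $\Lambda$ has zeros, one non-normal score can go unnoticed. The zeros are too far apart for this to happen infinitely often.
\end{remark}

\section{Fisher-consistency for a given spectrum}\label{spectrum}

If the data are not transformed, less than (S3) is needed. For a finitely supported sequence $a$, write $a\cdot Z=\sum_ja_jZ_j$, and let $\|a\|_2$ and $\|a\|_\infty$ be the usual norms.

\begin{theorem}\label{iff}
Assume \textup{(C0)} and \textup{(M3)}. Then $(\phi_m)_{m\ge1}$ is a sequence of robust principal directions if and only if
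\begin{equation}\label{L}
\sR(a\cdot Z)\le\|a\|_2\,\sR(Z)\qquad\text{for every finitely supported }a .
\end{equation}
In that case it is the only such sequence, up to signs, and $\lambda_{\rob,m}=s_m^2\sR^2(Z)$.
\end{theorem}

Condition (\ref{L}) is strictly weaker than (S3). For the \textsc{mad} and $Z=\pm1$, it reads $\Prob(|a\cdot Z|\le\|a\|_2)\ge1/2$. This is Tomaszewski's conjecture, proved by Keller and Klein (2022). It fails, however, for the heavy-tailed scores that motivate robust methods, and the failure affects every component of high order.

\begin{theorem}\label{fail}
Assume \textup{(M3)}. Let $\sR$ be an $M$-scale satisfying \textup{(C0)} or, if $v<\infty$, any scale functional that is weakly continuous at the law of $G$ and has $\sR(G)=1$. Then every sequence of robust principal directions satisfies
\begin{equation}\label{inflate}
\liminf_{m\to\infty}\frac{\lambda_{\rob,m}}{s_m^2}\ge v .
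\end{equation}
If $\sR^2(Z)<v$, then $\phi_{\rob,m}\ne\pm\phi_m$ for all large $m$, and \textup{(S0)} fails for all large $q$.
\end{theorem}

The robust variance of the $m$th score is $s_m^2\sR^2(Z)$, whereas its ordinary variance is $s_m^2v$. Inequality (\ref{inflate}) says that projection pursuit ends up reporting at least the latter. It finds directions that average many neighboring scores, and along such directions the extreme values of the individual scores no longer stand out.

\begin{corollary}\label{mixtures}
Assume \textup{(M3)}. The hypotheses of Theorem \ref{fail}, including $\sR^2(Z)<v$, hold in each of the following cases.
\begin{itemize}
\item[(a)] The scale is an $M$-scale satisfying \textup{(C0)}, and $Z$ has infinite variance.
\item[(b)] The scale is the \textsc{mad}, or has score \textup{(\ref{family})} with $\beta\ge1$, and $Z$ is a scale mixture of normal laws that is not itself normal.
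\item[(c)] The scale is any functional that is weakly continuous at the law of $G$ and has $\sR(G)=1$, and $Z\sim(1-\varepsilon)N(0,1)+\varepsilon N(0,\varepsilon^{-2})$ with $\varepsilon>0$ small enough.
\end{itemize}
\end{corollary}

For the \textsc{mad}, the factor $v/\sR^2(Z)$ is about $1.44$ for Student scores with five degrees of freedom, and about $1.89$ for Laplace scores. Part (c) shows that no choice of a qualitatively robust scale removes the problem.

\begin{remark}
The spherical principal components of Locantore et al.\ (1999) do not have this defect. They are Fisher-consistent for the directions when the standardized scores are symmetric and exchangeable. See Gervini (2008) for finite expansions, and Wang, Liu, Han and Di (2023) for a version based on pairwise differences. Bali et al.\ (2011) gave reasons to prefer projection pursuit at elliptical models. With independent heavy-tailed scores, Fisher-consistency argues for the opposite choice.
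\end{remark}

\section{Some results on linear forms}\label{forms}

We use the following concentration inequality of Esseen (1968); see Petrov (1975), Chapter III, Theorem 3. Let $Y_1,\ldots,Y_N$ be independent, let $\widetilde Y_j$ be the difference of two independent copies of $Y_j$, and let $0<\ell_j\le\ell$. Then, for an absolute constant $A_0$,
\begin{equation}\label{esseen}
\sup_x\Prob\Bigl(x\le\sum_jY_j\le x+\ell\Bigr)\le A_0\,\ell\,\Bigl\{\sum_j\E\min(\widetilde Y_j^2,\ell_j^2)\Bigr\}^{-1/2}.
\end{equation}

The first lemma describes the scale of a linear form with small coefficients.

\begin{lemma}\label{flat}
Let the $Z_j$ be as in \textup{(M2)}, and let $\sR$ be as in Theorem \ref{fail}. Along any sequence of finitely supported vectors with $\|a\|_\infty/\|a\|_2\to0$, we have $\sR(a\cdot Z)/\|a\|_2\to\sqrt v$.
\end{lemma}

The second shows that (S3) supplies an extra normal coordinate. This is where the infinite dimension is used.

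\begin{lemma}\label{normal}
Assume \textup{(C0)}, \textup{(M1)} and \textup{(S3)}, with $\Gamma_0$ of infinite rank, and put $\gamma_j=\sR(\xi_j)$. For every finite set $S$, all real $a_j$ and every $b>0$,
\[
\sR^2\Bigl(\sum_{j\in S}a_j\xi_j+bG\Bigr)=\sum_{j\in S}a_j^2\gamma_j^2+b^2 .
\]
\end{lemma}

The third attaches an exponent to an arbitrary symmetric law. Neither moments nor regular variation of the tails are assumed.

\begin{lemma}\label{exponent}
Let $\xi$ be symmetric with characteristic function $\psi$, and let $\gamma\ge0$. Assume that $\xi$ is not $N(0,\gamma^2)$, and put $r(t)=\psi(t)e^{\gamma^2t^2/2}-1$. There is a number $p\ge0$ with the following property. If $w$ is measurable, $|w(t)|\le Ce^{-\eta t^2}$ for some $C,\eta>0$, and $\int w(t)r(at)\,dt=0$ for all sufficiently small $a>0$, then
\[
\int w(t)|t|^p\,dt=0 .
\]
\end{lemma}

The last locates the zeros of the function (\ref{Lambda}).

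\begin{lemma}\label{zeros}
Assume \textup{(C0)}.
\begin{itemize}
\item[(a)] $\Lambda$ is continuous, $\Lambda(0)=1-\delta$, and $\Lambda$ has $O(\sqrt T)$ zeros in $[0,T]$ as $T\to\infty$.
\item[(b)] Under \textup{(C1)}, $\Lambda$ has arbitrarily large zeros. For each $h>0$, the set $\{z\ge0:\Lambda(z)=\Lambda(z+h)=0\}$ is bounded.
\end{itemize}
\end{lemma}

\section{Concluding remarks}\label{concl}

We have examined what robust projection pursuit estimates when the Karhunen--Lo\`eve scores are independent. The findings may be summarized as follows.

(a) The quadratic condition (S3) is necessary, and not only sufficient, for Fisher-consistency under linear maps. For the usual scales it confines a process with independent symmetric scores to be Gaussian outside a finite-dimensional subspace.

(b) The condition does not characterize elliptical distributions, and the exceptions are tied to the zeros of an explicit function of the score $\chi$.

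(c) For slowly decaying eigenvalues, Fisher-consistency of all the directions is equivalent to the inequality (\ref{L}). With heavy-tailed normal mixtures the method fails for every component of high order, and the uniqueness assumption behind its consistency theory fails too.

These results fall short of a description of all the laws that satisfy (S3). Dependent scores are treated only through Corollary \ref{ext}(b), and asymmetric scores only for scales based on pairwise differences. Theorem \ref{main}(a) gives no bound on the number of non-normal scores; such a bound would follow from more precise information on additive relations among the zeros of $\Lambda$. Finally, everything here concerns the population functionals. We do not derive sampling distributions.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We take $\mu=0$. The letter $C$ denotes constants that may change from line to line. We will use the following fact. If $Y$ is symmetric and has an integrable characteristic function $\psi_Y$, then Fourier inversion and Fubini's theorem give
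\begin{equation}\label{parseval}
1-\E\chi(Y)=\frac1{2\pi}\int K(t)\psi_Y(t)\,dt .
\end{equation}
Note also that $|K|\le2c$.

\begin{proof}[Proof of Lemma \ref{basic}]
The map $s\mapsto\E\chi(Y/s)$ is nonincreasing. If $\sR(Y)<s$, then $\Prob(|Y|>cs)\le\E\chi(Y/s)\le\delta$, which is (a).

The function $\chi$ is bounded and lower semicontinuous. If $s>\liminf\sR(Y_n)$, then $\E\chi(Y/s)\le\liminf\E\chi(Y_n/s)\le\delta$, which gives (b).

In (c), the map $s\mapsto\E\chi(Y/s)$ decreases continuously and strictly from $1$ to $0$. Since $\chi$ has at most countably many discontinuities, $\E\chi(Y_n/s)\to\E\chi(Y/s)$ for every $s>0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
If $v<\infty$, then $a\cdot Z/\|a\|_2\to\sqrt v\,G$ in law by Lindeberg's theorem. The claim follows from the continuity of $\sR$ at normal laws, which for $M$-scales is Lemma \ref{basic}(c).

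Let $v=\infty$ and fix $B>0$. Since $\E\widetilde Z^2=\infty$, we can choose $M$ so that
\[
2A_0cB\,\{\E\min(\widetilde Z^2,M^2)\}^{-1/2}<1-\delta .
\]
Apply (\ref{esseen}) to the nonzero terms $a_jZ_j$, with $\ell=2cB\|a\|_2$ and $\ell_j=M|a_j|$. This is allowed once $\|a\|_\infty/\|a\|_2\le2cB/M$. It gives $\Prob(|a\cdot Z|\le cB\|a\|_2)<1-\delta$. By Lemma \ref{basic}(a), $\sR(a\cdot Z)\ge B\|a\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{normal}]
By symmetry of the scores, $\sigma(\phi_i+\phi_j)=\sigma(\phi_i-\phi_j)$, so that $\ip{\phi_i}{\Gamma_0\phi_j}=0$ for $i\ne j$. Also, $\sigma$ vanishes on the orthogonal complement of the $\phi_j$. Hence $\Gamma_0=\sum_j\gamma_j^2\,\phi_j\otimes\phi_j$, and
\begin{equation}\label{diag}
\sR^2\Bigl(\sum_ja_j\xi_j\Bigr)=\sum_ja_j^2\gamma_j^2
\end{equation}
for finitely supported $a$. The set $J=\{j\notin S:\gamma_j>0\}$ is infinite. Put $W_j=\xi_j/\gamma_j$ for $j\in J$.

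A sum of any $N$ of the $W_j$ has scale $\sqrt N$. By Lemma \ref{basic}(a), it lies in $[-2c\sqrt N,2c\sqrt N]$ with probability at least $1-\delta$. If $0<M\le4c\sqrt N$, then (\ref{esseen}) shows that the average of $\E\min(\widetilde W_j^2,M^2)$ over these $N$ indices is at most $C_0=\{4cA_0/(1-\delta)\}^2$. Since $N$ and the indices are arbitrary,
\begin{equation}\label{tight}
\limsup_{j\to\infty,\ j\in J}\E\min(\widetilde W_j^2,M^2)\le C_0\qquad\text{for every }M>0 .
\end{equation}
By symmetry, $\Prob(|W_j|>M)\le2\Prob(|\widetilde W_j|>M)$. Thus $(W_j)$ is tight. Let $W$ be its limit in law along a subsequence. Then $W$ is symmetric, and (\ref{tight}) gives $\E\widetilde W^2\le C_0$, so $W$ has a finite variance $\tau^2$. Moreover $\tau>0$. Indeed, $\sR(W_j)=1$ implies $\E\chi(2W_j)>\delta$, while $W=0$ would imply $\E\chi(2W_j)\to0$ along the subsequence.

For fixed $N$, the sum of $N$ consecutive terms of the subsequence converges in law to the sum of $N$ independent copies of $W$. The central limit theorem and a diagonal argument therefore give finite sets $I_n\subset J$ such that
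\[
V_n=|I_n|^{-1/2}\sum_{j\in I_n}W_j\longrightarrow\tau G\qquad\text{in law.}
\]
Since $\sR(V_n)=1$, Lemma \ref{basic}(c) gives $\tau=1$. The variables $V_n$ are independent of $(\xi_j)_{j\in S}$. By (\ref{diag}), $\sum_Sa_j\xi_j+bV_n$ has squared scale $\sum_Sa_j^2\gamma_j^2+b^2$. Its limit $\sum_Sa_j\xi_j+bG$ has a positive density, and Lemma \ref{basic}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exponent}]
We first show that $r$ has constant sign near zero. Let $m\ge0$ be the largest integer such that $\E\xi^{2i}=\E(\gamma G)^{2i}$ for all $i\le m$. It exists because $\xi$ is symmetric and a normal law is determined by its moments. The function
\[
T(x)=(-1)^{m+1}\Bigl\{\cos x-\sum_{i=0}^m\frac{(-1)^ix^{2i}}{(2i)!}\Bigr\}
\]
satisfies $0\le T(x)\le x^{2m+2}/(2m+2)!$ for all real $x$, and is asymptotic to the upper bound as $x\to0$. Hence, as $t\to0$,
\[
(-1)^{m+1}\frac{\psi(t)-e^{-\gamma^2t^2/2}}{t^{2m+2}}
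=\frac{\E T(t\xi)-\E T(t\gamma G)}{t^{2m+2}}
\longrightarrow\frac{\E\xi^{2m+2}-\E(\gamma G)^{2m+2}}{(2m+2)!}.
\]
This follows from dominated convergence if $\E\xi^{2m+2}$ is finite, and from Fatou's lemma otherwise. The limit is nonzero, possibly $+\infty$. So there are $u_0,c_0>0$ such that, on $(0,u_0]$, the function $r$ has constant sign and $|r(u)|\ge c_0u^{2m+2}$.

Consider the Mellin transform
\[
M(z)=\int_0^{u_0}r(u)u^{-z-1}\,du .
\]
It converges absolutely for $\operatorname{Re}z<0$, since $r$ is bounded on $(0,u_0]$, and it diverges at $z=2m+2$. Let $p\in[0,2m+2]$ be its abscissa of convergence. Landau's theorem states that the Laplace transform of a function of constant sign has a singularity at the real point of its line of convergence; see Widder (1941), Chapter II, Theorem 5b. After the substitution $u=u_0e^{-x}$, it shows that $M$ has no holomorphic extension to a neighborhood of $p$.

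Now let $w$ be as in the statement. Choose $\varepsilon>0$ such that $\gamma^2\varepsilon^2\le\eta$ and $\int w(t)r(at)\,dt=0$ for $0<a\le\varepsilon$. Define
\[
F(z)=\int w(t)|t|^z\,dt,\qquad
H(z)=\int w(t)\Bigl\{\int_{u_0/|t|}^{\varepsilon}r(at)\,a^{-z-1}\,da\Bigr\}dt,
\]
where the inner integral is oriented. Suppose that $x_0\le\operatorname{Re}z\le x_1$, with $-1<x_0<0<x_1$. For $|t|\le u_0/\varepsilon$, the inner integral is bounded in modulus by $C|t|^{x_0}$. For $|t|>u_0/\varepsilon$, it is bounded by $C|t|^{x_1+1}e^{\eta t^2/2}$. The same bounds hold when the integrand is replaced by its modulus. Hence $F$ and $H$ are holomorphic on $\operatorname{Re}z>-1$.

For $-1<\operatorname{Re}z<p$, we have $\int_0^{u_0/|t|}r(at)a^{-z-1}\,da=|t|^zM(z)$, with absolute convergence. Fubini's theorem then yields
\[
0=\int_0^\varepsilon a^{-z-1}\int w(t)r(at)\,dt\,da=F(z)M(z)+H(z).
\]
If $F(p)$ were nonzero, $-H/F$ would extend $M$ holomorphically to a neighborhood of $p$. Therefore $F(p)=0$.
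\end{proof}

\begin{proof}[Proof of Lemma \ref{zeros}]
(a) Continuity is clear, and $\Lambda(0)=1-\delta$ is (\ref{parseval}) for $Y=G$. Write
\[
K(t)=\sum_{n\ge0}\frac{(-1)^n\kappa_nt^{2n}}{(2n)!},\qquad
0\le\kappa_n=\int\{1-\chi(y)\}y^{2n}\,dy\le2c^{2n+1},
\]
and let $I(z)=\int|t|^ze^{-t^2/2}\,dt$. Since $I(z+2)=(z+1)I(z)$, termwise integration gives $2\pi\Lambda(z)=I(z)Q(z)$ for $z\ge0$, where
\[
Q(z)=\sum_{n\ge0}\frac{(-1)^n\kappa_n}{(2n)!}\,(z+1)(z+3)\cdots(z+2n-1).
\]
For complex $z$, the product has modulus at most $(|z|+2n)^n\le(2|z|)^n+(4n)^n$, and $\sum_nc^{2n}(4n)^n/(2n)!<\infty$. This justifies the termwise integration. It also shows that $Q$ is entire, with $|Q(z)|\le C\exp(c\sqrt{2|z|})$. As $Q(0)\neq0$, Jensen's formula shows that $Q$ has $O(\sqrt T)$ zeros of modulus at most $T$.

(b) For $z\ge1$, let
\[
f_z(u)=(1+u/\sqrt z)^z\,e^{-u\sqrt z-u^2/2}\,1_{\{u>-\sqrt z\}} .
\]
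Then $0\le f_z(u)\le e^{-u^2/2}$, and $f_z(u)\to e^{-u^2}$ as $z\to\infty$. Substituting $t=\sqrt z+u$ in (\ref{Lambda}), we see that $\Lambda(z)$ and $\Lambda(z+h)$ are positive multiples of
\[
B_0(z)=z^{\nu/2}\!\int K(\sqrt z+u)f_z(u)\,du
\quad\text{and}\quad
B_h(z)=z^{\nu/2}\!\int K(\sqrt z+u)\Bigl(1+\frac u{\sqrt z}\Bigr)^{h}f_z(u)\,du,
\]
respectively. By (C1), $|K(t)|\le C(1+t)^{-\nu}$ for $t\ge0$. Hence, for $u>-\sqrt z$,
\[
z^{\nu/2}|K(\sqrt z+u)|\le C(1+|u|)^\nu,\qquad
\sqrt z\,\bigl|(1+u/\sqrt z)^h-1\bigr|\le C(1+|u|)^{h+1}.
\]
For fixed $u$, $\sqrt z\{(1+u/\sqrt z)^h-1\}\to hu$. Put $\vartheta_z=\omega\sqrt z+\theta$ and $A_1=A\sqrt\pi\,e^{-\omega^2/4}$. Dominated convergence gives, as $z\to\infty$,
\begin{align*}
B_0(z)&=A\int\cos(\vartheta_z+\omega u)e^{-u^2}\,du+o(1)=A_1\cos\vartheta_z+o(1),\\
\sqrt z\,\{B_h(z)-B_0(z)\}&=Ah\int u\cos(\vartheta_z+\omega u)e^{-u^2}\,du+o(1)=-\tfrac12h\omega A_1\sin\vartheta_z+o(1).
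\end{align*}
The first line shows that $\Lambda$ changes sign at arbitrarily large $z$. If $\Lambda(z)=\Lambda(z+h)=0$ along a sequence $z\to\infty$, both left-hand sides vanish along it. Then $\cos\vartheta_z$ and $\sin\vartheta_z$ both tend to zero, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equiv}]
Under (b), the squared scale of $\ip{\alpha}{BX}$ is $\kappa\ip{\alpha}{B\Gamma B^*\alpha}$, and (a) follows.

Assume (a). Let $u$ and $u'$ be orthonormal for the form $\ip{\cdot}{\Gamma\cdot}$, let $e_1,e_2$ be orthonormal in $\cH$, and let $0<\eta<1$. Define $Bx=\ip{u}{x}e_1+\eta\ip{u'}{x}e_2$. Then $B\Gamma B^*=e_1\otimes e_1+\eta^2e_2\otimes e_2$. Comparing the directions $e_1$ and $e_2$ gives $\sigma(u)>\eta\,\sigma(u')$. Letting $\eta\uparrow1$ and exchanging $u$ and $u'$, we obtain $\sigma(u)=\sigma(u')>0$.

Since the rank of $\Gamma$ is at least three, any two unit vectors for this form are both orthogonal to a third one. So $\sigma$ is a positive constant on $\{\alpha:\ip{\alpha}{\Gamma\alpha}=1\}$. It vanishes where the form does, and (b) follows by homogeneity.
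\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\Gamma_0$ also has infinite rank in case (b). If $\sR(Z)=0$, then $\Gamma_0\phi_j=0$ for all $j$. This gives $\sR(Z_1+\cdots+Z_N)=0$ for all $N$, contrary to Lemma \ref{flat}. So $\sR(\xi_j)>0$ for all $j$. The symmetry argument leading to (\ref{diag}) shows that $\Gamma_0$ is diagonal, and its rank is infinite. Lemma \ref{normal} thus applies in both cases.

Let $\gamma_j=\sR(\xi_j)$, let $\psi_j$ be the characteristic function of $\xi_j$, and put
\[
r_j(t)=\psi_j(t)e^{\gamma_j^2t^2/2}-1,\qquad w_0(t)=\frac1{2\pi}K(t)e^{-t^2/2}.
\]
Let $S$ be finite, and suppose that $b^2=1-\sum_Sa_j^2\gamma_j^2>0$. The variable $Y=\sum_Sa_j\xi_j+bG$ has a positive density, and it has scale one by Lemma \ref{normal}. Hence $\E\chi(Y)=\delta$. Its characteristic function is $e^{-t^2/2}\prod_S\{1+r_j(a_jt)\}$, so (\ref{parseval}) gives
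\[
\int w_0(t)\prod_{j\in S}\{1+r_j(a_jt)\}\,dt=1-\delta .
\]
The same equation holds for every subset of $S$, the empty set included. By inclusion and exclusion, for nonempty $S$,
\begin{equation}\label{products}
\int w_0(t)\prod_{j\in S}r_j(a_jt)\,dt=0\qquad\text{whenever }\sum_{j\in S}a_j^2\gamma_j^2<1 .
\end{equation}

Let $\mathcal N$ be the set of indices for which $\xi_j$ is not normal. For $j\in\mathcal N$, let $p_j$ be the exponent that Lemma \ref{exponent} attaches to $r_j$. Fix a nonempty finite set $S\subset\mathcal N$, and choose $\varepsilon>0$ with $\varepsilon^2\sum_S\gamma_j^2\le1/2$. Then (\ref{products}) holds for all $a\in(0,\varepsilon]^S$.

We replace the factors $r_j(a_jt)$ in (\ref{products}) by $|t|^{p_j}$, one at a time. At each step we apply Lemma \ref{exponent}, taking for $w$ the product of $w_0$ and all the other factors, with their $a_i$ held fixed. This function is bounded by $Ce^{-t^2/8}$, because $|r_i(a_it)|\le2\exp(\varepsilon^2\gamma_i^2t^2/2)$. After the last step we have
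\begin{equation}\label{sums}
\Lambda\Bigl(\sum_{j\in S}p_j\Bigr)=0\qquad\text{for every nonempty finite }S\subset\mathcal N .
\end{equation}
In particular, each $p_j$ is a zero of $\Lambda$. Since $\Lambda$ is continuous and $\Lambda(0)>0$, the $p_j$ are bounded below by a positive constant.

(a) Suppose that $\mathcal N=\{j_0,j_1,j_2,\ldots\}$ is infinite. Put $h=p_{j_0}$ and $z_n=p_{j_1}+\cdots+p_{j_n}$. Then $z_n\to\infty$, and $\Lambda(z_n)=\Lambda(z_n+h)=0$ by (\ref{sums}). This contradicts Lemma \ref{zeros}(b).

(b) Suppose that $Z$ is not normal. Then $\mathcal N$ contains every index, and $r_j(t)=r_1(s_jt/s_1)$. The property stated in Lemma \ref{exponent} is unaffected by a rescaling of $r$, so we may take $p_j=p_1>0$ for all $j$. By (\ref{sums}), $\Lambda(np_1)=0$ for every $n\ge1$. This contradicts Lemma \ref{zeros}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
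By Lemma \ref{zeros}(b), $\Lambda$ has a zero $p>2$. Let
\[
D(x)=\frac1{2\pi}\int|t|^pe^{-t^2/2}\cos(tx)\,dt=\frac{I(p)}{2\pi}\,{}_1F_1\Bigl(\frac{p+1}2;\frac12;-\frac{x^2}2\Bigr),
\]
with $I$ as in the proof of Lemma \ref{zeros}. If $p$ is an even integer, $D$ is $\varphi$ times an even polynomial of degree $p$. Otherwise, the standard asymptotic formula
\[
{}_1F_1(a;b;-y)\sim\frac{\Gamma(b)}{\Gamma(b-a)}\,y^{-a},\qquad y\to+\infty,
\]
in which $\Gamma$ denotes Euler's function, shows that $D(x)$ is asymptotic to a nonzero multiple of $|x|^{-p-1}$. In both cases $D$ is even, continuous and integrable, and it has constant sign for large $|x|$. Its Fourier transform is $|t|^pe^{-t^2/2}$, so $\int D=0$.

Choose $\varepsilon\ne0$ with the sign of $D$ at infinity, and so small that $\varphi+\varepsilon D>0$ everywhere. Let $Z_1$ have this density. Its characteristic function is $e^{-t^2/2}(1+\varepsilon|t|^p)$. As $p>2$, it has variance one, and it is not normal.

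Let $\Gamma_0=\sum_js_j^2\,\phi_j\otimes\phi_j$. If $\ip{\alpha}{\Gamma_0\alpha}=0$, then $\sigma(\alpha)=0$. Suppose that $\ip{\alpha}{\Gamma_0\alpha}=1$, and put $a=s_1\ip{\alpha}{\phi_1}\in[-1,1]$. Then $Y=\ip{\alpha}{X}$ has characteristic function $e^{-t^2/2}(1+\varepsilon|a|^p|t|^p)$, and so has the positive density $\varphi+\varepsilon|a|^pD$. By (\ref{parseval}),
\[
1-\E\chi(Y)=\Lambda(0)+\varepsilon|a|^p\Lambda(p)=1-\delta .
\]
Thus $\sigma(\alpha)=1$, which proves (S3). The nondegenerate projections of an elliptical process differ only in location and scale. Here $\ip{\phi_2}{X}$ is normal and $\ip{\phi_1}{X}$ is not, so $X$ is not elliptical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
(a) Apply Theorem \ref{main} to $X-X'$, whose scores $\xi_j-\xi_j'$ are independent and symmetric. If $\xi_j-\xi_j'$ is normal, then so is $\xi_j$, by Cram\'er's decomposition theorem.

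(b) Let $Y$ be symmetric and independent of $R$. Then $\sR(RY)$ is the $M$-scale of $Y$ with score $y\mapsto\E\chi(Ry)$ and level $\delta$. This score equals one for $|y|>c/r_0$, and it satisfies (C0) after a rescaling. Theorem \ref{main}(b) shows that (S3) forces $Z$ to be normal. Conversely, if $Z$ is normal, then $\sigma^2(\alpha)=v\,\sR^2(RG)\ip{\alpha}{\Gamma\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Assume (\ref{L}). By Lemma \ref{flat}, $\sR(Z)>0$. Let $\alpha$ be a unit vector orthogonal to $\phi_1,\ldots,\phi_{m-1}$. Applying (\ref{L}) to partial sums and using Lemma \ref{basic}(b), we get
\[
\sigma^2(\alpha)\le\sR^2(Z)\sum_{j\ge m}s_j^2\ip{\alpha}{\phi_j}^2\le s_m^2\sR^2(Z)=\sigma^2(\phi_m).
\]
Since the $s_j$ are strictly decreasing, the second inequality is strict unless $\alpha=\pm\phi_m$. Induction on $m$ gives sufficiency and uniqueness.

Conversely, suppose that (\ref{L}) fails for some $a\in\R^N$. The vector
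\[
\alpha=\sum_{i=1}^N\frac{a_i}{s_{m+i-1}}\,\phi_{m+i-1}
\]
is orthogonal to $\phi_1,\ldots,\phi_{m-1}$. It satisfies $\sigma(\alpha)=\sR(a\cdot Z)$ and $\|\alpha\|\le\|a\|_2/s_{m+N-1}$. Because $s_{m+N-1}/s_m\to1$, we have $\sigma(\alpha/\|\alpha\|)>s_m\sR(Z)=\sigma(\phi_m)$ for large $m$. So $(\phi_m)$ does not satisfy (\ref{pp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
Let $c_N$ be the infimum of $\sR(a\cdot Z)/\|a\|_2$ over the nonzero finitely supported $a$ with $\|a\|_\infty\le\|a\|_2/\sqrt N$. By Lemma \ref{flat}, $c_N\to\sqrt v$.

Fix $m$ and $N$, and put $d=m+N-1$. For $a\in\R^d$, let $\alpha(a)=\sum_{j\le d}a_j\phi_j/s_j$. The vectors $a$ for which $\alpha(a)$ is orthogonal to $\phi_{\rob,1},\ldots,\phi_{\rob,m-1}$ form a subspace $V$ of dimension at least $N$. Let $a$ be an extreme point of $V\cap[-1,1]^d$. At least $N$ of its coordinates are $\pm1$. Otherwise $V$ would contain a nonzero vector vanishing on all such coordinates, and $a$ could be moved both ways along it. Hence $\|a\|_\infty\le\|a\|_2/\sqrt N$. Since $\|\alpha(a)\|\le\|a\|_2/s_d$,
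\[
\sigma(\phi_{\rob,m})\ge\frac{\sR(a\cdot Z)}{\|\alpha(a)\|}\ge c_N\,s_{m+N-1}.
\]
Letting $m\to\infty$ and then $N\to\infty$ proves (\ref{inflate}). Taking $N$ large also shows that $\sigma(\phi_{\rob,m})>0$ for every $m$.

Suppose that $\sR^2(Z)<v$. Since $\sigma^2(\phi_m)=s_m^2\sR^2(Z)$, inequality (\ref{inflate}) excludes $\phi_{\rob,m}=\pm\phi_m$ for all large $m$.

Let $m$ be the first index with $\phi_{\rob,m}\neq\pm\phi_m$. The vector $\phi_{\rob,m}$ lies in the closed span of $\{\phi_j:j\ge m\}$, for otherwise its normalized projection onto that span would have a larger scale. It is not $\pm\phi_l$ with $l>m$, because $\sigma(\phi_l)$ is either zero or smaller than $\sigma(\phi_m)$. It therefore has at least two nonzero coordinates. Changing the sign of one of them preserves both the scale and the constraints in (\ref{pp}). This gives a maximizer different from $\pm\phi_{\rob,m}$, so (S0) fails for $q\ge m$.
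\end{proof}

\begin{proof}[Proof of Corollary \ref{mixtures}]
Part (a) holds because $\sR(Z)$ is finite.

(b) By (a) and scale equivariance, we may assume that $Z=\sqrt V\,G$, with $V\ge0$ nonconstant and $\E V=1$. Let $F(u)=\E\chi(\sqrt u\,G)$, so that $F(1)=\delta$. We claim that
\begin{equation}\label{tangent}
F(u)<F(1)+F'(1)(u-1)\qquad\text{for }u\ge0,\ u\ne1 .
\end{equation}
If $\beta\ge1$, then $\chi_\beta(y)$ is a concave, non-affine function of $y^2$. So $F$ is strictly concave, and (\ref{tangent}) holds.

For the \textsc{mad}, $c=\Phi^{-1}(3/4)$ and $F'(u)=cu^{-3/2}\varphi(c/\sqrt u)$. Thus $F$ is convex on $[0,c^2/3]$ and strictly concave on $[c^2/3,\infty)$. The second interval contains $1$ in its interior, so (\ref{tangent}) holds there. It also holds at $u=0$, since $F(0)=0<1/2-c\varphi(c)$. By convexity it holds on the first interval as well.

Taking expectations in (\ref{tangent}) gives $\E\chi(Z)=\E F(V)<\delta$. The law of $Z$ has no atom outside the origin, so $s\mapsto\E\chi(Z/s)$ is continuous. It follows that $\sR^2(Z)<1=v$.

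(c) As $\varepsilon\to0$, the law of $Z$ converges weakly to $N(0,1)$, so $\sR(Z)\to1$. On the other hand, $v=1-\varepsilon+\varepsilon^{-1}\to\infty$.
\end{proof}

\end{document}
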